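\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\cost}{cost}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Entropic thickness and Graham's problem]{Entropic thickness, a gap lemma for several Cantor sets, and Graham's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define a thickness for missing-digit Cantor sets in terms of entropy, and prove a Gap Lemma for any number of them under the condition $\sum_i 1/(1+\tau_i)<1$. It applies to every dilation satisfying an explicit arithmetic condition. It covers the three Cantor sets behind Graham's problem, whose dimensions exceed the critical value by only $0.026$. As an application, we show that $\binom{2n}{n}$ is coprime to $105$ for infinitely many $n$, conditionally on a conjectural lower bound for signed sums of powers of $3$, $5$, $7$ and on a case of Schanuel's conjecture.
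\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Historical background}

Newhouse's Gap Lemma \cite{Ne} says that two interleaved Cantor sets in the line intersect if their thicknesses satisfy $\tau_1\tau_2>1$. A.~Yavicoli \cite{Ya} extended it to $\R^d$, and pointed out the difficulty of finding checkable conditions for three or more sets to intersect. The conditions obtained from games \cite{BFS,Ya} need large thickness.

The natural threshold for $r$ sets in the line is that their dimensions add up to more than $r-1$. For two sets, Moreira and Yoccoz \cite{MY} reach it after a smooth perturbation. If the sets are self-similar and may only be dilated, Shmerkin and Solomyak \cite{SS} obtain intersections for a set of translations of positive measure, outside a zero-dimensional set of dilations. Corso and Shmerkin \cite{CS}, extending \cite{Sh}, give the expected \emph{upper} bound for the dimension of the intersection of any number of missing-digit sets. These results do not produce an open set of translations for the unperturbed sets, or a point of intersection for a prescribed translation.

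The best known test case is Graham's problem: is $\binom{2n}{n}$ coprime to $105$ for infinitely many $n$? By Kummer's theorem, it asks for integers whose digits in base $p$ are all less than $p/2$, for $p=3,5,7$. The corresponding Cantor sets have Newhouse thickness $1$, and their dimensions add up to $2.0259\ldots$. Erd\H os, Graham, Ruzsa and Straus \cite{EGRS} solved the analogous problem for two primes. Croot, Mousavi and Schmidt \cite{CMS} and Bloom and Croot \cite{BC} treat several large primes (larger than $10^{94}$ for three primes in \cite{BC}), allowing $\eps\log n$ exceptional digits. H.~Yu \cite{Yu} related the problem to Schanuel's conjecture and to conjectures on interior points of projections.

We prove a Gap Lemma strong enough for these three sets, and use it to reduce Graham's problem to purely Diophantine statements. The Gap Lemma is unconditional. We do not prove the Diophantine statements, so our answer to Graham's problem is conditional.

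\subsection{Definition of thickness and main results}

For an integer $b\ge2$ and a digit set $\{0,1\}\subseteq D\subseteq\{0,\dots,b-1\}$, let
\[
K(b,D)=\Big\{\sum_{j\ge1}d_jb^{-j}:d_j\in D\Big\}.
\]
For a random element $W$ of $\Z/b\Z$ we write $\df(W)=\log b-H(W)$, where $H$ is Shannon entropy.

\begin{definition}[Entropic thickness]
For a probability vector $\mu$ on $D$, let $\eta(\mu)$ be the least number such that
\[
\df(W+\zeta)\le\eta(\mu)\df(W)
\]
whenever $\zeta$ has law $\mu$ and is independent of $W$. We define $\tau(b,D)\in[0,\infty]$ by
\[
\frac1{1+\tau(b,D)}=\inf_\mu\eta(\mu).
\]
\end{definition}

The number $\eta(\mu)$ is a strong data processing constant in the sense of Ahlswede and G\'acs \cite{AG}.

Fix bases $b_1,\dots,b_r$, with $r\ge2$. For $x\in\prod_i\Z[1/b_i]$, let $\wt(x)$ be the least total number of terms needed to write every $x_i$ as a sum of numbers $\pm b_i^j$, $j\in\Z$.

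\begin{definition}
A vector $\lambda\in(0,\infty)^r$ is \emph{non-resonant} if there is $C_0$ such that, for each $\theta>0$, all but finitely many $x\in\Z^r$ satisfy
\[
1+\Big|\sum_i x_i/\lambda_i\Big|\ge\|x\|_\infty^{1-\theta}e^{-C_0\wt(x)}.
\]
\end{definition}

\begin{theorem}[Gap Lemma]\label{thm:gap}
Let $K_i=K(b_i,D_i)$ and $\tau_i=\tau(b_i,D_i)$ for $1\le i\le r$. Assume:
\begin{enumerate}[\rm(i)]
\item the $b_i$ are pairwise multiplicatively independent,
\item $\sum_i 1/(1+\tau_i)<1$,
\item $\lambda$ is non-resonant.
\end{enumerate}
Then the set of $t\in\R^r$ such that $\bigcap_i(\lambda_iK_i+t_i)\ne\emptyset$ is the closure of its interior. In particular, its interior is non-empty.
\end{theorem}

Some comments are in order.
\begin{enumerate}
\item For $r=2$, condition (ii) reads $\tau_1\tau_2>1$. Taking $W$ constant shows that $1/(1+\tau_i)\ge1-\dim_HK_i$, so (ii) implies $\sum_i\dim_HK_i>r-1$.
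\item The vectors failing (iii) form a set of Hausdorff dimension at most $r-1$. For $r=2$, their ratios $\lambda_1/\lambda_2$ form a set of dimension zero (Lemma \ref{lem:exc}).
\item The proof gives a measure on $\prod_i\lambda_iK_i$ whose projection along the diagonal has a H\"older continuous density. Such projections can be singular for special dilations \cite{NPS}.
\end{enumerate}

\begin{proposition}\label{prop:values}
The following bounds hold.
\[
\begin{array}{c|cccc}
b&3&4&5&7\\
D&\{0,1\}&\{0,1\}&\{0,1,2\}&\{0,1,2,3\}\\ \hline
1/(1+\tau)\le&1-\log_32&1/2&24/73&16/53
\end{array}
\]
The entries for $3,5,7$ add up to $0.9997\ldots$, so these sets satisfy {\rm(ii)}.
\end{proposition}

For integers we need a counterpart of (iii) for negative powers. Let $\|\cdot\|$ denote the distance to $\Z$.

\begin{conjecture}\label{conj}
Let $b_1,\dots,b_r$ be pairwise coprime. There is $C_0$, and for each $\theta>0$ there is $c_\theta>0$, with the following property. If $x\in\prod_i\Z[1/b_i]$ and $M=\max_i\|x_i\|>0$, then
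\[
\|x_1+\dots+x_r\|\ge c_\theta\,M\exp\big(-C_0\wt(x)-(\log 1/M)^\theta\big).
\]
\end{conjecture}

Roughly, cancelling $L$ digits should take a number of terms proportional to $L$. The usual probabilistic heuristic predicts this even with $C_0\log\log(1/M)$ in place of $(\log1/M)^\theta$ for small $M$. It is nevertheless a strong conjecture, well beyond what Baker's method or the Subspace Theorem gives.

\begin{theorem}\label{thm:int}
Let $b_1,\dots,b_r$ be pairwise coprime, with $\sum_i1/(1+\tau(b_i,D_i))<1$. Assume that Conjecture \ref{conj} holds for these bases, and that the numbers $1/\log b_i$ are linearly independent over $\Q$. Then there is $c>0$ such that, for all large $Y$, at least $Y^c$ positive integers $n\le Y$ have all their base $b_i$ digits in $D_i$ for every $i$.
\end{theorem}

\begin{corollary}
If Conjecture \ref{conj} holds for $3,5,7$, and $1/\log3$, $1/\log5$, $1/\log7$ are linearly independent over $\Q$, then $\binom{2n}n$ is coprime to $105$ for infinitely many $n$.
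\end{corollary}

The independence assumption follows from Schanuel's conjecture. (An announced proof of the latter is reported in \cite[Remark 1]{La}; we do not rely on it.) For $r=2$ the assumption is automatic. Thus Conjecture \ref{conj} alone gives infinitely many integers with digits $0,1$ in both bases $3$ and $4$.

The difficulty in both theorems is pointwise. Mean square estimates show that few relative positions of the small pieces of the Cantor sets are unfavourable, but along one particular line all the pieces might be in such positions. Proposition \ref{prop:ent} rules this out. We show that a loss of entropy in the relative positions forces losses in other quantities at larger scales, and that under (ii) this cannot continue indefinitely.

\section{Basic properties and examples}

\subsection{A dual criterion}

\begin{lemma}\label{lem:dual}
Suppose that $\sum_{i\in\Z/b\Z}\prod_{j\in D}g_{i+j}^{\mu(j)/\eta}\le b$ whenever $g_i\ge0$ and $\sum_ig_i=b$. Then $\eta(\mu)\le\eta$.
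\end{lemma}

\begin{proof}
Put $g_i=b\,\PP(W+\zeta=i)$ and $\psi(i)=\sum_j\mu(j)\log g_{i+j}$. Then $\df(W+\zeta)=\mathbb E\psi(W)$. By Jensen's inequality,
\[
\mathbb E\psi(W)/\eta\le\df(W)+\log\Big(\frac1b\sum_ie^{\psi(i)/\eta}\Big)\le\df(W).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:values}}

Letters introduced in this subsection are local to it. In bases $3,4,5$ we take $\mu$ uniform.

\textbf{Base 4.} We have $\sum_ig_ig_{i+1}=(g_0+g_2)(g_1+g_3)\le4$.

\textbf{Base 3.} This constant is known (see \cite{BrC}), but the proof is short. Let $k=\log3/\log(9/4)\in(1,2)$. We need $\sum_i(g_ig_{i+1})^k\le3$. If some $g_i$ vanishes, the sum is at most $(9/4)^k=3$.

At an interior maximum, $g_i^{k-1}(S-g_i^k)$ does not depend on $i$, where $S=\sum_jg_j^k$. This expression is unimodal in $g_i$, so we may assume $g=(x,x,yx)$. Along this curve, the derivative of the sum with respect to $y$ has the sign of $2y^{k-1}-1-y^k$. That function is unimodal, is negative at $0$, and vanishes with negative derivative at $1$. So the only interior local maximum is $y=1$, where the sum is $3$.

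\textbf{Base 5.} We refine a familiar olympiad argument. Write $g=(a,b,c,d,e)$ with least entry $e=1-s$, and let $t_i=g_ig_{i+1}g_{i+2}$. By the AM--GM inequality,
\begin{align*}
\sum_it_i&=e(a+c)(b+d)+bc(a+d-e)\\
&\le\frac{(1-s)(4+s)^2}4+\Big(1+\frac{2s}3\Big)^3=5\Big(1-\frac{s^2(9-s)}{108}\Big).
\end{align*}
Each $t_i$ lies between $A=(1-s)^3$ and $B=(1+2s/3)^3$. On $[A,B]$, with $\eps=1/72$,
\[
t^{1+\eps}\le(1-\eps)t+\eps t^2\le(1-\eps)t+\eps\big((A+B)t-AB\big).
\]
The last function is affine with slope at least $1$, and equals $1+\eps(1-A)(B-1)$ at $t=1$. Moreover
\[
(1-A)(B-1)=s^2\big(6-2s-\tfrac{10}9s^2+\tfrac49s^3+\tfrac8{27}s^4\big)\le s^2(6-2s),
\]
and $(6-2s)/72\le(9-s)/108$. Hence $\sum_it_i^{73/72}\le5$, which gives $\eta\le24/73$.

\textbf{Base 7.} Take $\mu=(32,21,21,32)/106$ and $\eta=16/53$. Since $32(xy)^{21/32}\le10xy+11x+11y$, it is enough to show that
\[
G(g):=\sum_ig_ig_{i+3}(10g_{i+1}g_{i+2}+11g_{i+1}+11g_{i+2})\le224 .
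\]
Suppose that $g$ is a maximum point and $G(g)>224$. Let $P=\sum_ig_ig_{i+1}g_{i+2}g_{i+3}$. The partial derivatives of $G$ at the positive coordinates have a common value $\kappa$, and Euler's identity gives $7\kappa=3G+10P$. Since $G$ is multilinear with positive coefficients, $g_i\kappa\le G$. Therefore
\begin{equation}\label{eq:kkt}
\kappa>96+\tfrac{10}7P,\qquad g_i\le\tfrac73\ \text{ for all }i.
\end{equation}

\emph{Case 1: no coordinate vanishes.} Write $g=1+h$, so that $-1\le h_i\le4/3$ and $\sum_ih_i=0$. Let $C_j=\sum_ih_ih_{i+j}$ and $u_i=h_ih_{i+1}$. Then $G(1+sh)=224+Q_2s^2+Q_3s^3+Q_4s^4$, where
\[
Q_2=-16C_0+20C_1+10C_2,\qquad Q_4=10\sum_iu_iu_{i+2}.
\]
The derivative vanishes at $s=1$, so $G(g)-224=(Q_2-Q_4)/3$.

We claim that $u_{i-2}^++u_{i+2}^+\le25/9$. If the four entries involved are positive, they add up to at most $3$, and the sum is at most $9/4$. Otherwise one term is at most $1$ and the other is at most $16/9$. Also $u_i^-\le(h_i-h_{i+1})^2/4$. It follows that $-Q_4\le7\sum_i(h_i-h_{i+1})^2$, and so
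\[
Q_2-Q_4\le-2C_0+6C_1+10C_2.
\]
On vectors with sum zero this form has eigenvalues $-2+6\cos\frac{2\pi k}7+10\cos\frac{4\pi k}7$, $k=1,2,3$. They are all less than $-0.4$. Thus $G(g)\le224$, a contradiction.

In the remaining cases we may write $g=(a,b,c,d,e,f,0)$. With $m=ab+be+ef$, we have $P=cdm$ and
\[
G=cd\big(10m+11(a+f)\big)+11\big(bd(a+e)+ce(b+f)+af(b+e)\big).
\]

\emph{Case 2: at least two coordinates vanish.} Suppose first that two zeros are adjacent, say $f=0$. Then $G$ is affine in $(a,e)$, and we may move the mass $a+e$ to one of these two coordinates. Four consecutive coordinates remain. Let $x$ and $y$ be the averages of the outer and the inner two, so $x+y=7/2$. By AM--GM,
\[
G\le x^2y(10y+22)=\frac{162}{13}\,x\cdot x\cdot\frac{13y}9\cdot\frac{10y+22}{18}\le\frac{162}{13}\Big(\frac{37}{18}\Big)^4<223.
\]
If two zeros are at distance $3$, say $c=0$, then
\[
G\le11(d+f)(ab+be+ea)\le\tfrac{11}3\cdot\tfrac73\cdot\big(\tfrac{14}3\big)^2<187.
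\]
Otherwise we may assume $b=0$ and $a>0$. Then $\kappa=\partial_aG=11(cd+ef)\le\frac{11}4\big((\frac{14}3)^2+(\frac73)^2\big)<75$, contradicting \eqref{eq:kkt}.

\emph{Case 3: exactly one coordinate vanishes.} By \eqref{eq:kkt}, the number $E=(\partial_a+\partial_c+\partial_d+\partial_f)G-\frac{40}7P$ exceeds $384$. Let $v=c+d\le14/3$, $w=cd\le v^2/4$ and $z=b+c+d+e$. Then
\[
E=10w(z-v)+m\big(10v+11-\tfrac{40}7w\big)+11\big(w+(b+c)(d+e)+(7-z)z\big).
\]
The coefficient of $m$ is positive. We use $m\le(a+e)(b+f)\le(7-v)^2/4$ and $(b+c)(d+e)\le z^2/4$, and then maximize over real $z$. This gives
\[
E\le\frac{539}3+\frac{(7-v)^2(10v+11)}4+w\Big(-\frac{37}3+10v-\frac{10}7v^2+\frac{100}{33}w\Big).
\]
The last bracket is at most $\beta=-\frac{37}3+10v-\frac23v^2$. The function $(7-v)^2(10v+11)$ is largest at $v=8/5$, where it is less than $788$. Since $v^4\ge8v^3-16v^2$,
\[
(7-v)^2(10v+11)+v^2\beta\le539+336v-\tfrac{392}3v^2+\tfrac{44}3v^3.
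\]
On $[0,14/3]$ this cubic is largest at $v=1.88\ldots$, where it is less than $810$. So whatever the sign of $\beta$, we get $E<539/3+810/4<384$, a contradiction. \qed

\subsection{Flattening the weights}

The set $K(b,D)$ is also a missing-digit set in base $b^n$, whose digits are the strings of $n$ digits from $D$.

\begin{lemma}\label{lem:flat}
If $\eta>1/(1+\tau(b,D))$, then for large $n$ there is a strictly positive probability vector $\mu_n$ on these strings such that $\eta(\mu_n)\le\eta$ in base $b^n$, and $\max\mu_n\le(b^n)^{\eta-1}$.
\end{lemma}

\begin{proof}
Choose $\mu$ with $\eta(\mu)<\eta$. The function $\eta(\cdot)$ is convex and at most $1$, so we may take $\mu$ strictly positive. Its entropy $H$ is at least $(1-\eta(\mu))\log b$.

Fix a small $\eps>0$. Generate digits $\zeta_0,\dots,\zeta_{n-1}$, lowest first. Use the law $\mu$ until the first $j$ with $\mu(\zeta_0)\cdots\mu(\zeta_{j-1})>e^{-jH+\eps n}$, and the uniform law on $D$ from then on. Every string has probability at most $e^{-(n-1)H+\eps n}$. For large $n$, the switch happens with probability at most $\eps$, by Kolmogorov's inequality.

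Let $W\in\Z/b^n\Z$ be independent of the string, with digits $w_j$. Reveal the digits of the sum from the lowest, and at step $j$ condition on $w_{<j}$ and $\zeta_{<j}$. These determine the carry and the earlier digits of the sum. So the deficiency of the sum is at most
\[
\sum_j(\eta(\mu)+\eps)\big(\log b-H(w_j\mid w_{<j})\big)=(\eta(\mu)+\eps)\df(W).\qedhere
\]
\end{proof}

\subsection{The exceptional dilations}

The following count is in the spirit of the Erd\H os--Kahane argument.

\begin{lemma}\label{lem:exc}
The vectors $\lambda$ that fail to be non-resonant form a set of Hausdorff dimension at most $r-1$. Their directions form a set of dimension at most $r-2$.
\end{lemma}

\begin{proof}
Restrict $\lambda$ to a compact set, and fix a large $C_0$ and a rational $\theta>0$. Let $x$ violate the defining inequality, and put $L=\lfloor\theta\log\|x\|_\infty+C_0\wt(x)\rfloor$. In a shortest representation of $x$, all terms are at most $e^{O(\wt(x))}\|x\|_\infty$. Discard those smaller than $e^{-L}\|x\|_\infty$.

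For given $L$, there are $O_\theta(Le^{\eps L})$ possible truncations, where $\eps\to0$ as $C_0\to\infty$. Each confines $\lambda$ to the $O(Le^{-L})$-neighbourhood of a smooth conical hypersurface. So the vectors with infinitely many violations have dimension at most $r-1+\eps$, and their directions have dimension at most $r-2+\eps$. Take the union over $\theta$, and let $C_0\to\infty$.
\end{proof}

\section{Proof of the Gap Lemma}\label{sec:gap}

\subsection{Notation}

Until \S\ref{ss:end} we assume only (i) and (ii). Replacing the bases by powers of themselves preserves the arithmetic hypotheses of both theorems. So by Lemma \ref{lem:flat} we may assume that $b_i\ge3$, and that we have strictly positive probability vectors $\mu_i$ on $D_i$ and numbers $\eta_1\ge\dots\ge\eta_r$ with
\[
\eta(\mu_i)\le\eta_i,\qquad\max\mu_i\le b_i^{\eta_i-1},\qquad\rho:=\sum_i\eta_i<1.
\]

Let $d=r-1$, and let $\pi(x)=(x_i-x_r)_{i\le d}$ be the projection along the diagonal. We refer to the scale $e^t$ as \emph{level} $t$. The \emph{positions} in base $b_i$ are the levels in $S_i=\log\lambda_i+\Z\log b_i$. We write $\omega_i(t)=e^s$, where $s$ is the least element of $S_i$ with $s\ge t$.

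Take independent digits $\zeta_{i,s}$ with law $\mu_i$. For an interval $I$, put
\[
X_I^i=\sum_{s\in S_i\cap I}\zeta_{i,s}e^s,
\]
and let $\nu_I$ be the law of $\pi X_I$. Fix an integer $M_0$ with $\rho+1/M_0<1$, and split each $S_i$ into $M_0$ progressions of step $M_0\log b_i$. We call these $rM_0$ progressions \emph{classes}. We write $\nu_I^F$ for the law obtained when the digits in the class $F$ are replaced by $0$.

All estimates below are uniform under replacing $\lambda$ by $e^{-t}\lambda$. So a statement made at level $0$ can be applied at any level.

For a frequency $\xi\in\R^d$, put $\xi_r=-\xi_1-\dots-\xi_d$, $|\xi|=\max_{i\le r}|\xi_i|$, and
\[
\cost_I(\xi)=\sum_{i\le r}\sum_{s\in S_i\cap I}\|\xi_ie^s\|^2.
\]
The transform $\widehat{\nu_I}(\xi)$ is the product of the factors $\widehat{\mu_i}(\xi_ie^s)$. Since $0,1\in D_i$, we have $|\widehat{\mu_i}(x)|\le e^{-c\|x\|^2}$.

We call the level $t$ \emph{$(\eps,L)$-resonant} if there is $\xi$ with
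\[
\tfrac1{20}\le e^t|\xi|\le\tfrac12\quad\text{and}\quad\cost_{[t,t+L)}(\xi)\le\eps L.
\]

\begin{lemma}\label{lem:digits}
Let $L\ge1$, $e^t|\xi|\le r$ and $\cost_{[t,t+L)}(\xi)\le\eps L$. Let $n_i$ be the integer nearest to $\xi_i\omega_i(t+L)$. Then $n_i=\sum_{0\le j\le CL}c_{ij}b_i^j$, where the $c_{ij}$ are bounded integers and at most $C(\eps L+1)$ of them are non-zero. Moreover
\[
|n_i/\omega_i(t+L)-\xi_i|\le e^{-t-L},\qquad\Big|\sum_in_i/\omega_i(t+L)\Big|\le re^{-t-L}.
\]
\end{lemma}

\begin{proof}
Let $N_s$ be the integer nearest to $\xi_ie^s$. It is bounded at the first position $s\ge t$. The difference $N_{s+\log b_i}-b_iN_s$ is bounded, and vanishes unless $\|\xi_ie^s\|\ge1/(2b_i)$. This gives the expansion. The inequalities are immediate.
\end{proof}

\subsection{An upper bound}

We use the following results of Corso and Shmerkin \cite[\S1.4 and \S1.7]{CS}. Let $\mathbf T$ be a minimal rotation of a torus, and let $0<\kappa<1$. Let $\Delta(u)$ be probability measures on $\R^k$, depending almost everywhere continuously on $u$, with a bounded number of atoms in a bounded set. Let $\sigma_u$ be the law of $\sum_{n\ge0}\kappa^nY_n$, where the $Y_n$ are independent with laws $\Delta(\mathbf T^nu)$. For $q>1$, let $D(q)$ be the $L^q$-dimension of $\sigma_u$ for almost every $u$.
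\begin{enumerate}[(a)]
\item Uniformly in \emph{all} $u$, the sum of $\sigma_u(Q)^q$ over the dyadic cubes of side $2^{-j}$ is at most $2^{-j((q-1)D(q)-o(1))}$.
\item Suppose that for almost every $u$ there is $A$ such that, for infinitely many $n$, distinct choices of $Y_0,\dots,Y_{n-1}$ give $e^{-An}$-separated partial sums. Suppose also that $D(q)<D'(q)+1$ whenever $D'$ is the dimension of the system projected to a hyperplane. Then
\[
D(q)=\frac{\int\log\|\Delta(u)\|_q^q\,du}{(q-1)\log\kappa}.
\]
\end{enumerate}

\begin{lemma}\label{lem:frost}
Uniformly in $t$ and $y$, we have $\nu_{[t,t+L)}(B(y,e^t))\le e^{-dL+o(L)}$. The same holds for each $\nu^F_{[t,t+L)}$.
\end{lemma}

\begin{proof}
We use only that $\max\mu_i\le b_i^{\eta_i-1}$ and $\sum_i\eta_i<1$. Deleting a class gives a system of the same kind, with one base $b_i$ replaced by $b_i^{M_0}$ and $\eta_i$ by $\eta_i+1/M_0$. So it suffices to prove the first claim.

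The positions are determined by a point $u$ of $\prod_i\R/(\Z\log b_i)$. Let $\mathbb T$ be the closure of the orbit of $\log\lambda$ under the diagonal flow. It is a coset of a subtorus. Choose $a>0$ so that the time $a$ map is minimal on $\mathbb T$. For a subspace $E\subseteq\{\xi\in\R^r:\sum_i\xi_i=0\}$, let $\Delta(u)$ be the law of the orthogonal projection of $X_{[-a,0)}$ to $E$, and let $\kappa=e^{-a}$. We prove by induction on $k=\dim E$ that $D(q)=k$. The case $k=0$ is trivial.

Let $N$ be the set of coordinates that do not vanish identically on $E$, so that $k\le|N|-1$. Choose $\xi\in E$ with $\xi_i\ne0$ for all $i\in N$. Consider two digit strings on $[-na,0)$ that differ in some coordinate in $N$. The difference of their images under $\xi$ is $\sum_{i\in N}\xi_iz_ie^{u_i}$, where $z$ is one of $e^{O(n)}$ vectors and $\|z\|_\infty\ge e^{-O(n)}$.

By (i), $\mathbb T$ has a tangent vector with distinct coordinates. In this direction our expression is an exponential sum with distinct exponents. By Vandermonde's determinant, at each point one of its derivatives of order less than $r$ has size at least $c\|z\|_\infty$. So the expression is smaller than $\gamma\|z\|_\infty$ only on a set of measure $O(\gamma^{1/r})$. The Borel--Cantelli lemma gives the separation in (b). It also shows that, almost surely, distinct strings give distinct atoms.

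If $D(q)<k$, the inductive hypothesis lets us apply (b). This gives $D(q)\ge\sum_{i\in N}(1-\eta_i)>k$, which is absurd. Hence $D(q)=k$. Now apply (a) with $k=d$, and let $q\to\infty$.
\end{proof}

\subsection{The entropy argument}

For integers $m,R\ge1$, consider the condition
\begin{equation}\label{eq:NR}
\text{no integer level in $[0,Rm]$ is $(\eps,L)$-resonant for an integer $L\in[m,Rm]$.}
\end{equation}

\begin{proposition}\label{prop:ent}
Given $\eps,\delta_0,C_1>0$, there are $R$ and $\delta_1>0$ such that the following holds for all large $m$. Assume \eqref{eq:NR}. Let $E\subset\R^d$ be a union of at most $e^{(d-\delta_0)m}$ unit cubes, contained in a ball of radius $C_1e^m$. Then
\[
\nu_{[m,Rm)}(E)\le e^{-d(R-1)m-\delta_1m}.
\]
\end{proposition}

\begin{proof}
Write $\Lambda=Rm$. If the statement fails, there is a sequence of counterexamples with $R,m\to\infty$ and
\[
\nu_{[m,\Lambda)}(E)\ge e^{-d(\Lambda-m)-o(m)}.
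\]
For each $R$ we may take $m$ as large as we like. So we can assume that the error terms in Lemma \ref{lem:frost} are $o(m)$ for all $L\le\Lambda$. We pass to subsequences freely.

Condition the digits in $[m,\Lambda)$ on the event $\pi X_{[m,\Lambda)}\in E$. All entropies refer to this conditioned law. Put $x=X^r_{[m,\Lambda)}$. There are constants $y_i$ such that
\begin{equation}\label{eq:line}
X^i_{[m,\Lambda)}=x+y_i+O(e^m)\qquad(1\le i\le r).
\end{equation}

\textbf{Step 1: the conditioned digits.}
Let $m\le a<a'=O(m)$ and $\ell=a'-a$. Let $\mathcal A$ denote the digits in $[a',\Lambda)$, and let $p_i=|S_i\cap[a,a')|$. We claim that
\begin{gather}
\sum_i\sum_{s\in S_i\cap[a,a')}\mathbb E\,\big\|\operatorname{law}(\zeta_{i,s}\mid\mathcal A)-\mu_i\big\|_1=o(m),\label{eq:marg}\\
H(X_{[a,a')}\mid\mathcal A)\ge\sum_ip_iH(\mu_i)-d\ell-o(m).\label{eq:fibre}
\end{gather}

The relative entropy of the conditioned law with respect to the product law is at most $d(\Lambda-m)+o(m)$. Split it by the chain rule among $[a',\Lambda)$, $[a,a')$ and $[m,a)$, in this order. If $[s,t)$ is one of these intervals, then given the higher digits, \eqref{eq:line} confines $\pi X_{[s,t)}$ to a ball of radius $O(e^s)$. By Lemma \ref{lem:frost}, the interval contributes at least $d(t-s)-o(m)$. Hence $[a,a')$ contributes at most $d\ell+o(m)$.

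Split this contribution again, revealing first the digits in a class $F$. The other digits contribute at least $d\ell-o(m)$, by Lemma \ref{lem:frost} for $\nu^F$. So the digits in $F$ contribute $o(m)$. Relative entropy with respect to a product is superadditive. Summing over the classes and using Pinsker's inequality, we get \eqref{eq:marg}.

Finally, the entropy in \eqref{eq:fibre} equals $-\sum_{i,s}\mathbb E\log\mu_i(\zeta_{i,s})$ minus the contribution of $[a,a')$. So \eqref{eq:fibre} follows from \eqref{eq:marg}.

\textbf{Step 2: Bohr sets.}
A \emph{window} is a pair $(i,[a,a'])$, where $0\le a<a'$ are fixed multiples of $m$. Let $J$ be a finite family of windows in which those with the same $i$ have disjoint interiors, and let $|J|$ be their total length. Implied constants may depend on the number of windows. Put $I_t=[-e^t,e^t]$ and
\begin{gather*}
\Gamma_J=\{h\in\Z\cap I_\Lambda:\ \dist(h,\omega_i(a')\Z)\le e^a\text{ for all }(i,[a,a'])\in J\},\\
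\beta_J(t)=\log|\Gamma_J\cap I_t|.
\end{gather*}
An \emph{enlargement} of $\Gamma_J$, $\Gamma_J\cap I_t$ or $\Gamma_J+I_t$ is obtained by multiplying all the defining radii by a constant. By the pigeonhole principle, it is covered by $O(1)$ translates of the original set. We need three facts.

\emph{Fact 1. There is $A=A(\eps)$ such that, if all windows lie below $a^*$ and $m\le a^*=O(m)$, then $\beta_J(t)=t-|J|+O(1)$ for $Aa^*\le t\le\Lambda$.}

The lower bound follows from the pigeonhole principle. For the upper bound, write $\omega_i=\omega_i(a^*)$. We claim that $|\sum_in_i/\omega_i|>e^{-Aa^*}$ for every non-zero $n\in\Z^r$ with $|n_i|\le\omega_i/4$.

If not, adjust the last coordinate of $(n_i/\omega_i)_i$ to obtain a frequency $\xi$ with $ce^{-a^*}\le|\xi|\le1/2$. Its cost on $[0,Aa^*)$ is $O(a^*)$, with a constant independent of $A$, because the positions above $a^*$ contribute $O(1)$. If $A$ is large, some integer level $t'\in[0,a^*+O(1)]$ is then $(\eps,\lfloor Aa^*\rfloor-t')$-resonant. This contradicts \eqref{eq:NR}.

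Given reals $z_i$, consider the set of $h\in I_t$ lying within distance $1$ of $z_i+\omega_i\Z$ for every $i$. Majorize its indicator by a product of Fej\'er kernels in $(h-z_i)/\omega_i$, of degrees $\lfloor\omega_i/4\rfloor$, times a bump with spectrum in $[-e^{-t},e^{-t}]$. By the claim, only $n=0$ contributes to the integral. So the set has measure $O(e^t/\prod_i\omega_i)$. Since windows in one base do not overlap, $O(e^{-|J|}\prod_i\omega_i)$ such sets cover $(\Gamma_J+[0,1])\cap I_t$. This proves Fact 1.

\emph{Fact 2. Up to $O(1)$, the function $\beta_J$ is continuous and piecewise linear on $[0,\Lambda]$, with $O(1)$ pieces, each of slope $0$ or $1$.}

Record, together with $h$, the multiples of the $\omega_i(a')$ near $h$. Then $e^{\beta_J(t)}$ is comparable to the number of integer points in $\mathcal K\cap\{|h|\le e^t\}$, for a symmetric convex body $\mathcal K$ of bounded dimension. The span $V$ of these points changes $O(1)$ times as $t$ grows. Their number is comparable to the volume of $\mathcal K\cap V\cap\{|h|\le e^t\}$ divided by the covolume of the integer lattice in $V$. For fixed $V$, Brunn's concavity theorem shows that this is comparable to $\min(A_1e^t,A_2)$, with $A_1,A_2$ independent of $t$. The jumps when $V$ changes are $O(1)$, by the covering property. This proves Fact 2.

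\emph{Fact 3. If $J\subseteq J'$, then $\beta_J-\beta_{J'}$ is non-decreasing up to $O(1)$.}

Let $s<t$. A maximal subset of $\Gamma_J\cap I_s$ whose non-zero differences avoid $\Gamma_{J'}+\Gamma_{J'}$ has at least $ce^{\beta_J(s)-\beta_{J'}(s)}$ elements. The translates of $\Gamma_{J'}\cap I_t$ by these elements are disjoint, and lie in an enlargement of $\Gamma_J\cap I_t$. This proves Fact 3.

Now put $c_J(t)=|J|-t+\beta_J(t)$. The set $\Gamma_J+I_t$ has measure comparable to $|\Gamma_J|e^{t-\beta_J(t)}$, and hence to $e^{\Lambda-c_J(t)}$. By Facts 1 and 2, along a subsequence there is a finite union of bounded intervals $\mathcal T_J$ such that
\[
c_J(\alpha m)/m\longrightarrow|\mathcal T_J\cap[\alpha,\infty)|\qquad(\alpha\ge0).
\]
It is the rescaled set of levels where $\beta_J$ has slope $0$. By Fact 3, $\mathcal T_J\subseteq\mathcal T_{J'}$ when $J\subseteq J'$, up to endpoints.

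\textbf{Step 3: deficiencies.}
Let $P=\Gamma_J+I_t$. In an interval of length $O(e^\Lambda)$ containing $0$ and all values of $x$, choose a maximal set of points $z$ with the sets $z+P$ disjoint. Assign to each point $x'$ of the interval such a point $Z_{J,t}(x')$, with $x'\in Z_{J,t}(x')+P+P$. Define
\[
\mathcal D_J(t)=c_J(t)-H(Z_{J,t}(x))\le c_J(t).
\]
A translate of an enlargement of $P$ meets $O(1)$ fibres of $Z_{J,t}$. This has the following consequence. Let $Y$ be a random variable such that any two outcomes with the same value of $Y$ have $x-x'$ in a fixed enlargement of $P$. Then
\begin{equation}\label{eq:code}
H(Y)\ge c_J(t)-\mathcal D_J(t)-O(1).
\end{equation}
In particular, for $t<t'$,
\begin{equation}\label{eq:drop}
\mathcal D_J(t)\le\mathcal D_J(t')+c_J(t)-c_J(t')+O(1).
\end{equation}

Let $J^*$ consist of the $r$ windows $(i,[0,m])$. Then $c_{J^*}(m)=dm+O(1)$. If two outcomes have $\pi X_{[m,\Lambda)}$ in the same unit cube, then $x-x'$ is within $O(1)$ of $\omega_i(m)\Z$ for every $i$. Apply \eqref{eq:code} with $Y$ the cube of $E$ that contains $\pi X_{[m,\Lambda)}$. We obtain
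\begin{equation}\label{eq:big}
\mathcal D_{J^*}(m)\ge\delta_0m-O(1).
\end{equation}

\textbf{Step 4: contraction.}
Suppose that the windows of $J$ lie below $a\ge m$, and that $[a/m,a'/m]\subseteq\mathcal T_J$. Let $\ell=a'-a$. Let $J_k$ be $J$ together with the windows $(i,[a,a'])$ for $i\le k$, so that $J_0=J$. Put $\eta_0=1$ and $\eta_{r+1}=0$. We claim that
\begin{gather}
c_{J_k}(a')=c_J(a')+k\ell+o(m),\label{eq:size}\\
\mathcal D_J(a)\le\sum_{k=0}^r(\eta_k-\eta_{k+1})\mathcal D_{J_k}(a')+o(m).\label{eq:contr}
\end{gather}
Equation \eqref{eq:size} holds because $\Gamma_J\cap I_a\subseteq\Gamma_{J_k}\cap I_{a'}\subseteq\Gamma_J\cap I_{a'}$ and $\beta_J(a')=\beta_J(a)+o(m)$.

For \eqref{eq:contr}, let $Z=Z_{J,a'}(X^r_{[a',\Lambda)})$. Its entropy is $c_J(a')-\mathcal D_J(a')+O(1)$. Write $X^r_{[a',\Lambda)}=Z+h+O(e^{a'})$, where $h\in\Gamma_J+\Gamma_J$ depends only on $\mathcal A$. Define the integers
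\[
U=\Big\lfloor\frac{x-Z-h}{e^a}\Big\rfloor,\qquad W_i=\Big\lfloor\frac{X^i_{[a',\Lambda)}-y_i-Z-h}{\omega_i(a)}\Big\rfloor .
\]
They are all $O(e^\ell)$, and the $W_i$ depend only on $\mathcal A$. By \eqref{eq:line}, $U$ determines each integer
\[
V_i=W_i+X^i_{[a,a')}/\omega_i(a)
\]
up to $O(1)$ choices. Hence \eqref{eq:fibre} gives
\begin{equation}\label{eq:H1}
H(U\mid Z,W_1,\dots,W_r)\ge H(U\mid\mathcal A)\ge\sum_ip_iH(\mu_i)-d\ell-o(m).
\end{equation}

Fix $k\ge1$. Put $\mathcal C=(Z,W_1,\dots,W_{k-1})$ and $E_k=\ell-H(W_k\mid\mathcal C)$. For $0\le j<p_k$, let $w_j$ be the base $b_k$ digits of $W_k$ modulo $b_k^{p_k}$, and let $\zeta_j$ be those of $V_k-W_k$. The $\zeta_j$ are the conditioned digits in $S_k\cap[a,a')$. From $V_k$ and $w_{<j}$ we can recover $\zeta_{<j}$ and the carry, and hence $w_j+\zeta_j$ modulo $b_k$. The chain rule for mutual information gives
\[
I(U;W_k\mid\mathcal C)\ge\sum_jI\big(w_j+\zeta_j\bmod b_k;\,w_j\mid w_{<j},\mathcal C\big)-O(1).
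\]
The variables $w_j$ and $\mathcal C$ depend only on $\mathcal A$. By \eqref{eq:marg} and the uniform continuity of entropy on a finite alphabet, we may replace each $\zeta_j$ by an independent digit with law $\mu_k$, at a total cost $o(m)$. By the definition of $\eta(\mu_k)$, the $j$th term is then at least
\[
\log b_k-\eta_k\big(\log b_k-H(w_j\mid w_{<j},\mathcal C)\big)-H(\mu_k).
\]
Thus $I(U;W_k\mid\mathcal C)\ge\ell-\eta_kE_k-p_kH(\mu_k)-o(m)$. Adding these inequalities to \eqref{eq:H1}, we get
\begin{equation}\label{eq:H2}
H(U\mid Z)\ge\ell-\sum_{k=1}^r\eta_kE_k-o(m).
\end{equation}

It remains to express both sides through deficiencies. Given $Z_{J,a}(x)$, there are $O(1)$ possible values of $Z$. Given both, the differences between values of $x-Z-h$ lie in an enlargement of $\Gamma_J+I_a$ and are $O(e^{a'})$. Since $\beta_J(a')=\beta_J(a)+o(m)$, there are $e^{o(m)}$ possible values of $U$. So $H(Z_{J,a}(x))\ge H(Z,U)-o(m)$. As $c_J(a)=c_J(a')+\ell+o(m)$, \eqref{eq:H2} yields
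\[
\mathcal D_J(a)\le\mathcal D_J(a')+\sum_{k=1}^r\eta_kE_k+o(m).
\]

Next, suppose that two outcomes have the same $(Z,W_1,\dots,W_k)$. Then $h-h'$ is within $O(e^a)$ of $\omega_i(a')\Z$ for all $i\le k$. So $x-x'$ lies in an enlargement of $\Gamma_{J_k}+I_{a'}$. By \eqref{eq:code} and \eqref{eq:size},
\[
E_1+\dots+E_k\le\mathcal D_{J_k}(a')-\mathcal D_J(a')+o(m).
\]
Since $\eta_k\ge\eta_{k+1}$, summation by parts proves \eqref{eq:contr}.

\textbf{Step 5: iteration.}
Let the windows of $J$ lie below $\alpha m$, where $\alpha\ge1$. Suppose that $\mathcal T_J\cap[\alpha,\infty)$ is divided into finitely many intervals $T_j$, with integer labels $n_j\ge0$. We claim that
\begin{equation}\label{eq:labels}
\limsup\mathcal D_J(\alpha m)/m\le\sum_j\rho^{n_j}|T_j|.
\end{equation}

We use induction on the finite multiset of labels. Replacing one label by finitely many smaller ones cannot be repeated for ever, so this induction is well founded. Pass first to a subsequence that realizes the upper limit. If there are no intervals, the claim follows from $\mathcal D_J\le c_J$.

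Otherwise, let $T_1=[a/m,a'/m]$ be the lowest interval, and let $\Sigma$ be the sum in \eqref{eq:labels} over the other intervals. By \eqref{eq:drop}, it suffices to bound $\mathcal D_J(a)$. If $n_1=0$, apply \eqref{eq:drop} again, and then the inductive hypothesis at $a'$.

Suppose $n_1>0$. By \eqref{eq:size} and Fact 3, the set $\mathcal T_{J_k}\cap[a'/m,\infty)$ consists of the other intervals $T_j$ together with finitely many new intervals, of total length $k|T_1|$. Give the new intervals the label $n_1-1$. By \eqref{eq:contr} and the inductive hypothesis,
\[
\limsup\frac{\mathcal D_J(a)}m\le\sum_{k=0}^r(\eta_k-\eta_{k+1})\big(\Sigma+\rho^{n_1-1}k|T_1|\big)=\Sigma+\rho^{n_1}|T_1|.
\]
This proves \eqref{eq:labels}.

Apply it to $J^*$ with $\alpha=1$ and all labels equal to $n$. We get $\limsup\mathcal D_{J^*}(m)/m\le d\rho^n$. For large $n$ this contradicts \eqref{eq:big}.
\end{proof}

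\subsection{A pointwise estimate at one scale}

Fix a real Schwartz function $\phi$ on $\R^d$ with $\widehat\phi=1$ for $|\xi|\le1/4$ and $\widehat\phi=0$ for $|\xi|\ge1/2$. Write $\phi_t(y)=e^{-dt}\phi(e^{-t}y)$, and similarly for other functions. Fix also a strictly positive Schwartz function $\psi$ of integral $1$ with spectrum in $|\xi|\le1/4$. Since $\psi_t=\psi_t*\phi_t$, every probability measure $\nu$ satisfies
\begin{equation}\label{eq:ball}
e^{-dt}\nu(B(y,e^t))\le C\|\nu*\phi_t\|_\infty.
\end{equation}

\begin{proposition}\label{prop:scale}
Given $\eps>0$, there are $R$ and $\delta>0$ with the following property. Let $k$ be a Schwartz function with compact spectrum, and let $m$ be large. Assume \eqref{eq:NR}, and assume that $\cost_{[0,m)}(\xi)\ge\eps m$ on the support of $\widehat k$. Then, for every interval $I\supseteq[0,Rm)$ that is bounded above,
\[
\|\nu_I*k\|_\infty\le Ce^{-\delta m}\|\nu_I*\phi_{Rm}\|_\infty.
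\]
For $k=\phi_0-\phi_1$, the assumption on the cost follows from \eqref{eq:NR}.
\end{proposition}

\begin{proof}
We set aside some digits to obtain Fourier decay, as in \cite{SS}. Let $G=\nu_{[0,m)}*k$. For each $\xi$ in the support of $\widehat k$, some class carries cost at least $\eps m/(rM_0)$. Hence
\[
\|G\|_2^2\le e^{-c\eps m}\sum_F\|\nu^F_{[0,m)}*k\|_2^2\le e^{-dm-c\eps m+o(m)}.
\]
Here we used $\|f\|_2^2\le\|f\|_1\|f\|_\infty$ and Lemma \ref{lem:frost}. That lemma also gives $\|G\|_\infty\le e^{-dm+o(m)}$. For a suitable $C_1$ and every $N$, we have $|G(y)|\le C_N|y|^{-N}$ when $|y|\ge C_1e^m/2$.

Since $G$ has bounded spectrum, $\sum_Q\sup_Q|G|^2\le C\|G\|_2^2$, where $Q$ runs over the unit lattice cubes. Put $\delta_0=c\eps/4$, and let $E$ be the union of the cubes with $\sup_Q|G|>e^{-dm-\delta_0m}$. There are at most $e^{(d-\delta_0)m}$ of them, and they lie in $B(0,C_1e^m)$.

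Take $R$ and $\delta_1$ from Proposition \ref{prop:ent}, and let $\Lambda=Rm$. We have
\[
\nu_{[0,\Lambda)}*k(y)=\int G(y-z)\,d\nu_{[m,\Lambda)}(z).
\]
By that proposition, the set $y-E$ contributes at most $e^{-d\Lambda-\delta_1m+o(m)}$. By Lemma \ref{lem:frost}, the rest of $B(y,C_1e^m)$ contributes at most $e^{-d\Lambda-\delta_0m+o(m)}$. The complement of this ball contributes $O(e^{-Nm})$ for every $N$. Using the rapid decay of $k$ for $|y|\ge Ce^\Lambda$, we conclude that, for some $\delta>0$,
\[
|\nu_{[0,\Lambda)}*k(y)|\le Ce^{-\delta m}e^{-d\Lambda}(1+e^{-\Lambda}|y|)^{-d-1}.
\]
Now convolve with the law of the remaining digits. The digits below level $\Lambda$ move a point by $O(e^\Lambda)$, so \eqref{eq:ball} for $\nu_I$ gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}\label{ss:end}

Let $C_0$ be given by (iii), and let $\eps$ be small in terms of $C_0$. Suppose that a level $t$ is $(\eps,L)$-resonant, with $t+L$ large and negative. In the notation of Lemma \ref{lem:digits}, the numbers $x_i=n_i\lambda_i/\omega_i(t+L)$ are integers. They satisfy
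\[
\|x\|_\infty\asymp e^{-t},\qquad\wt(x)\le C(\eps L+1),\qquad1+\Big|\sum_ix_i/\lambda_i\Big|\le Ce^{-t-L}.
\]
So (iii) forces $L=o(|t|)$ as $t\to-\infty$.

Let $R$ and $\delta$ be given by Proposition \ref{prop:scale}. For all large $n$, condition \eqref{eq:NR} holds at level $-n$ with $m=\lfloor n/(3R)\rfloor$. Fix $T\le\min_i\log\lambda_i$, and let $\nu=\nu_{(-\infty,T)}$. Proposition \ref{prop:scale} and Lemma \ref{lem:frost} give
\[
\|\nu*\phi_{-n}-\nu*\phi_{-n+1}\|_\infty\le e^{-\delta n/(3R)+o(n)}.
\]
Hence $\nu$ has a H\"older continuous density, and its support has non-empty interior.

Let $K=\prod_i\lambda_iK_i$. Every point of $K$ is within $O(e^T)$ of a translate of the support of $X_{(-\infty,T)}$ that is contained in $K$. Letting $T\to-\infty$, we see that $\pi K$ is the closure of its interior. Finally, the sets $\lambda_iK_i+t_i$ have a common point exactly when $-\pi t\in\pi K$. \qed

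\section{Application: integers with restricted digits}

In this section $\lambda=(1,\dots,1)$, and we keep the notation of Section \ref{sec:gap}. Each $X^i_{[0,T)}$ is now an integer with all its base $b_i$ digits in $D_i$. We will show that $\PP(\pi X_{[0,T)}=0)\ge ce^{-dT}$ for suitable $T$. The choice of $T$ takes care of the levels near $T$, and Conjecture \ref{conj} takes care of the others.

\subsection{Resonant levels are rare}

The next lemma is unconditional. Related estimates appear in \cite{CMS,BC}. We use the theorem of Gelfond and Baker \cite{Ba} in the following form: if $b,b'$ are multiplicatively independent, then $|p\log b-p'\log b'|\ge(p+p')^{-A}$ for all positive integers $p,p'$, where $A=A(b,b')$.

\begin{lemma}\label{lem:rare}
There is $c_1>0$ such that, for small $\eps$ and $1\le L\le\log Y$, at most $CYe^{-c_1L}$ integer levels in $[0,Y]$ are $(\eps,L)$-resonant.
\end{lemma}

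\begin{proof}
Let $\alpha_i(t)=e^{t+L}/\omega_i(t+L)\in(1/b_i,1]$. We claim that for every non-zero $n\in\R^r$ and every $\gamma>0$, the integers $t\in[0,Y]$ with
\[
\Big|\sum_in_i\alpha_i(t)\Big|\le\gamma\|n\|_\infty
\]
have density $\kappa\le C(\gamma+1/Y)^c$. We use induction on the number of non-zero entries of $n$. If there is only one, there are no such $t$ for small $\gamma$.

In general we may assume that $\kappa Y$ is large. Thin the set so that its gaps exceed a large constant. By the pigeonhole principle, there are $h\le C/\kappa$ and $v\in\R^r$ such that, for a set of $t$ of density at least $c\kappa^2$, both $t$ and $t+h$ are solutions and $\alpha_i(t+h)=v_i\alpha_i(t)$ for all $i$. Here $v_i=e^hb_i^{-p_i}\asymp1$, with $1\le p_i\le Ch$. So $|v_i-v_j|\ge c\kappa^A$ for $i\ne j$.

Choose a non-zero entry $n_j$ other than a fixed largest one, and eliminate it from the two inequalities. The new coefficients are $n_i(v_i-v_j)$. The inductive hypothesis gives $\kappa^2\le C(\gamma\kappa^{-A}+1/Y)^c$, which proves the claim with a smaller exponent.

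By Lemma \ref{lem:digits}, for large $L$ every resonant level satisfies such an inequality with $\gamma=Ce^{-L}$, and with $n$ in a set of $Ce^{\eps'L}$ vectors. Here $\eps'\to0$ as $\eps\to0$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:int}}

Let $\eps$ be small in terms of the constant $C_0$ of Conjecture \ref{conj}, and small enough for Lemma \ref{lem:rare}. Take $R$ and $\delta$ from Proposition \ref{prop:scale}, and put $\theta=\min(1,c_1,\delta)/(4R)$. Let $n_0$ be a large integer, and let $T_0$ be much larger still. Put $U=T_0^{2\theta}$.

For real $T\in[T_0,2T_0]$, write $N=\lfloor T\rfloor$. For integers $0\le t<N-n_0$, define
\[
m(t)=\begin{cases}\lfloor\min(N-t,\log T_0)/R\rfloor&\text{if }N-t\le U,\\ \lfloor U/R\rfloor&\text{otherwise.}\end{cases}
\]
Fix a real Schwartz function $\chi$ such that $\widehat\chi$ equals $1$ on $[-1/4,1/4]^d$, is supported in $[-3/4,3/4]^d$, and has integer translates adding up to $1$. Then $\chi(0)=1$, and $\chi$ vanishes at the other points of $\Z^d$.

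\textbf{The low levels.} Let $0\le t\le2T_0$ and $L\ge\lfloor U/R\rfloor$, and suppose that $t$ is $(\eps,L)$-resonant. Lemma \ref{lem:digits} gives numbers $x_i=n_i/\omega_i(t+L)\in\Z[1/b_i]$ with
\[
\max_i\|x_i\|\asymp e^{-t},\qquad\wt(x)\le C(\eps L+1),\qquad\Big|\sum_ix_i\Big|\le re^{-t-L}.
\]
Conjecture \ref{conj} then implies $L=O(T_0^\theta)$, which is false. So \eqref{eq:NR} holds at level $t$, with $m=m(t)$, whenever $N-t>U$.

The support of $\widehat\chi-\widehat\phi$ is at positive distance from $\Z^d$. So the same argument shows that $\cost_{[0,m(0))}\ge\eps m(0)$ on this support.

\textbf{The choice of $T$.} We require that \eqref{eq:NR} hold also at each level $t$ with $n_0<N-t\le U$, with $m=m(t)$. By Lemma \ref{lem:rare}, the proportion of $T$ for which this fails is at most
\[
C\sum_{n>n_0}n^2e^{-c_1n/R}+CU(\log T_0)^2T_0^{-c_1/R}\le e^{-c_2n_0},
\]
where $c_2>0$ does not depend on $n_0$.

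We impose a second requirement. Let the positions be given by a uniformly random point $u$ of $\prod_i\R/(\Z\log b_i)$, and put
\[
p(u)=e^{2dn_0}\,\PP\big(|\pi X_{[-2n_0,0)}|\le Ce^{-2n_0}\big).
\]
With positive probability, the highest digit below level $0$ is $1$ in every base. Given such digits, the numbers $X^i_{(-\infty,0)}$ are independent functions of $u$, with densities bounded below on $(2/3,1)$. Hence $\int p\,du\ge2c_3$, where $c_3>0$ does not depend on $n_0$.

Since the $1/\log b_i$ are linearly independent over $\Q$, the diagonal flow is equidistributed in this torus. So Lemma \ref{lem:frost} gives $p\le e^{o(n_0)}$ almost everywhere, and the set $\{p\ge c_3\}$ has measure at least $e^{-o(n_0)}$. The boundary of this set is null. By equidistribution, a proportion at least $e^{-o(n_0)}$ of the $T\in[T_0,2T_0]$ satisfy
\begin{equation}\label{eq:start}
\nu_{[0,T)}\big(B(0,Ce^{T-2n_0})\big)\ge c_3e^{-2dn_0}.
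\end{equation}
For large $n_0$ this proportion exceeds $e^{-c_2n_0}$. We fix $T$ satisfying both requirements.

\textbf{Conclusion.} Put $f_t=e^{dT}\nu_{[0,T)}*\phi_t$ and $f=e^{dT}\nu_{[0,T)}*\chi$. By Lemma \ref{lem:frost}, $\|f_t\|_\infty\le F$ for $N-n_0\le t\le N$, where $F=e^{o(n_0)}$. Proposition \ref{prop:scale} gives
\[
\|f_t-f_{t+1}\|_\infty\le Ce^{-\delta m(t)}\|f_{t+Rm(t)}\|_\infty\qquad(0\le t<N-n_0).
\]
It bounds $\|f-f_0\|_\infty$ by the right-hand side with $t=0$. By the choice of $\theta$, the factors $Ce^{-\delta m(t)}$ add up to at most $e^{-c_4n_0}$, for some $c_4>0$. Downward induction on $t$ now shows that $\|f_t\|_\infty\le2F$ for all $t$, and that
\[
\|f-f_{N-n_0}\|_\infty\le4Fe^{-c_4n_0}.
\]

By Bernstein's inequality, the gradient of $f_{N-n_0}$ is $O(Fe^{n_0-N})$. Therefore
\[
|f(0)-f*\psi_{N-2n_0}(0)|\le CF(e^{-c_4n_0}+e^{-n_0}).
\]
On the other hand, $f*\psi_{N-2n_0}=e^{dT}\nu_{[0,T)}*\psi_{N-2n_0}$. By \eqref{eq:start}, its value at $0$ is at least a positive constant independent of $n_0$. So for large $n_0$,
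\[
e^{dT}\,\PP\big(X^1_{[0,T)}=\dots=X^r_{[0,T)}\big)=f(0)\ge c>0.
\]

Each value of $X_{[0,T)}$ has probability at most $Ce^{-(r-\rho)T}$. Hence at least $ce^{(1-\rho)T_0}$ integers below $Ce^{2T_0}$ have all their base $b_i$ digits in $D_i$ for every $i$. Since $T_0$ is any large number, the theorem follows. \qed

\end{document}
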